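# A short proof of the optimal rate for distributed filtered hyperinterpolation on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Wang and Zhou showed that distributed filtered hyperinterpolation recovers a function of Sobolev smoothness $r>d/2$ on $\mathbb S^d$ from $N$ noisy samples with mean squared error $O(N^{-2r/(2r+d)})$, for both quasi-uniform and random nodes. We give a short, self-contained proof. One elementary inequality yields both the approximation estimate and the existence of the quadrature weights. No kernel localization estimate is used, and no Marcinkiewicz–Zygmund, quadrature or hyperinterpolation theorem is quoted.

## 1. The theorem

### Setting

Let $d\ge2$ and let $\sigma$ be the surface measure on $\mathbb S^d$, normalized to have mass one. Write $\|\cdot\|_p$ for the norm of $L^p(\sigma)$, and $\Pi_L$ for the spherical polynomials of degree at most $L$. Let $P_\ell$ be the orthogonal projection onto the spherical harmonics of degree $\ell$, with kernel $Z_\ell(x,y)$. The Sobolev space $W^r$ has norm
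$$\|f\|_{W^r}^2=\sum_{\ell\ge0}\bigl(1+\ell(\ell+d-1)\bigr)^r\|P_\ell f\|_2^2 .$$
For $r>d/2$ we identify $f$ with its continuous representative.

A *filter* is a function $\eta$ with $\eta=1$ on $[0,1]$, $\eta=0$ on $[2,\infty)$ and $H:=\sup|\eta|<\infty$. For an integer $n\ge1$ put
$$K(x,y)=\sum_{\ell<2n}\eta(\ell/n)Z_\ell(x,y).$$

Nodes $x_i$ and weights $w_i$ form a *positive rule of degree $s$* if all $w_i\ge0$ and $\sum_iw_ip(x_i)=\int p\,d\sigma$ for all $p\in\Pi_s$. In particular $\sum_i w_i=1$. A finite set is *$\tau$-quasi-uniform* if its covering radius is at most $\tau$ times its separation radius, which is half the least geodesic distance between its points.

We observe $y_i=f(x_i)+\epsilon_i$ for $1\le i\le N$. Given the nodes, the $\epsilon_i$ are assumed uncorrelated, with mean zero and variance at most $M^2$. The indices are split into fixed sets $I_1,\dots,I_m$ of sizes $N_1,\dots,N_m$, one for each machine. Each machine chooses weights $w_i$ as measurable functions of its nodes. The *distributed filtered hyperinterpolant* is
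$$\hat f=\sum_{j=1}^m\frac{N_j}{N}\sum_{i\in I_j}w_i\,y_i\,K(x_i,\cdot).$$

**Theorem.** *Let $r>d/2$ and $f\in W^r$. Fix $0<a\le b$ and let $aN^{1/(2r+d)}\le n\le bN^{1/(2r+d)}$. In each of the two cases below,*
$$\mathbf E\|\hat f-f\|_2^2\le C\,N^{-2r/(2r+d)},\tag{1}$$
*where $C$ does not depend on $N$, $n$, $m$ or the $N_j$.*

**(A) Deterministic nodes.** *Fix $c_2>0$ and $c_3\ge3b$. Machine $j$ uses any positive rule of degree $\lfloor c_3N_j^{1/d}\rfloor$ with weights at most $c_2/N_j$, and*
$$\min_jN_j\ge N^{d/(2r+d)}.$$
*Such rules exist on all $\tau$-quasi-uniform sets, for suitable $c_2,c_3>0$ depending only on $d$ and $\tau$.*

**(B) Random nodes.** *The nodes are i.i.d. with a law $\mu$ such that $\sigma\le\Lambda\mu$. Fix $B\ge2\Lambda$. Machine $j$ uses any positive rule of degree $3n-1$ with $\sum_{i\in I_j}w_i^2\le B/N_j$ if its nodes carry one, and zero weights otherwise. For some fixed $\nu>0$,*
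$$\min_jN_j\ge N^{(d+\nu)/(2r+d)}.$$
*This condition may be replaced by $\min_jN_j\ge C_0N^{d/(2r+d)}\log N$, where $C_0=C_0(d,\Lambda,b)$.*

In (B) one can, for example, take the positive rule that minimizes $\sum w_i^2$.

### Relation to the printed statement

With $a=c_3/6$ and $b=c_3/3$, cases (A) and (B) are the main results of Lin, Wang and Zhou [LWZ, Theorems 3.5 and 4.4]. Taking $m=1$ gives their Theorems 3.2 and 4.2. Their condition (2.5) on $\mu$ says that $\sigma\le\Lambda\mu$ with $\Lambda=c_4/|\mathbb S^d|$. Normalizing the surface measure rescales the kernel and the weights reciprocally, so it does not change $\hat f$.

We refer throughout to the arXiv version of [LWZ] from October 2019. Three of its definitions need correction, and we have stated them in the form that its argument requires.

1. **The filter.** Its equation (2.1) asks for $\operatorname{supp}\eta\subseteq[1/2,2]$. Then $\int\hat f\,d\sigma=0$, and (1) fails for $f=1$. We use the low-pass filters of Wang and Sloan [WS], whose theorem [LWZ] invokes.

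2. **Exactness of the random rule.** The printed rule integrates $\Pi_n$ against $\mu$. The proof then applies [WS], which needs degree $3n-1$ against surface measure. Exactness against $\mu$ cannot suffice. For linear $f$ and no noise it gives $\int\hat f\,d\sigma=\int f\,d\mu$, which need not equal $\int f\,d\sigma=0$.

3. **The cutoff for $\sum w_i^2$.** It is printed as $2/m$ and used as $2/N_j$. For uniform $\mu$ we allow exactly $B=2$. For general $\mu$ the constant must grow with $\Lambda$ (Remark 1).

## 2. Previous proofs, and what is new

The proof in [LWZ] quotes the approximation theorem of [WS], a localization estimate for smoothly filtered kernels, and the positive quadrature theorem of Mhaskar, Narcowich and Ward [MNW] (see also [BD]). It obtains random weights from covering numbers and a uniform concentration inequality. That step assumes $N_j\gtrsim n^{2d}$, which the hypothesis of (B) does not provide when $\nu<d$. Montúfar and Wang [MW] carry the same scheme over to manifolds.

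The shortest route that I know from the later literature combines the following results.

| Step | Best earlier argument | Here |
|---|---|---|
| Bias $O(n^{-r})$ | The dyadic $L^2$ argument of Lu and Wang [LW], which quotes Dai's Marcinkiewicz–Zygmund theorem for high degrees [D1, Theorem 2.1] | The same dyadic sum, with Lemma 1 in place of Dai's theorem |
| Weights on scattered nodes | Duality [MNW] and an $L^1$ Marcinkiewicz–Zygmund inequality, whose simplified proof in [FHJU] rests on weighted integral estimates for the derivative of a de la Vallée Poussin kernel | Duality, Lemma 1 and two applications of Bernstein's inequality |
| Weights $O(1/k)$ on $k\gtrsim n^d\log n$ random nodes | The theorem of Neumayer, Schäfer and Ullrich [NSU], based on Lewis densities and a general $L^1$ discretization theorem | The previous step and a binomial tail bound |

**The new contribution is the proof.** Lemma 1 takes a few lines to prove and replaces the three separate discretization theorems in the middle column. It uses only the total mass of a squared reproducing kernel, so no decay estimate is needed.

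The proof also shows that the filter need not be smooth, that the noise need not be bounded or independent, and that a logarithm can replace the factor $N^{\nu/(2r+d)}$. The rate itself is due to [LWZ]. The bias bound and the quadrature statements below are known in substance from the works in the table, several of which are more general than we need.

The borrowed ideas are these:

- Multiplying a polynomial by a reproducing kernel or its square is a classical device. Compare [LMN] in one variable and [FT] on the sphere.
- The function $p^*$ below is a relative of the maximal function in [D2], with a polynomial in place of the decaying weight.
- The dyadic splitting follows [HS, WS, LW].
- The use of duality to obtain weights is from [MNW], and a version with two-sided bounds appears in [NSU].
- Counting random points in cells is standard; see [LM, FHJU].

## 3. Proof

### 3.1 Textbook facts

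The dimension $D_L=\binom{L+d}{d}+\binom{L+d-1}{d}$ of $\Pi_L$ is a polynomial in $L$ of degree $d$ with nonnegative coefficients. Hence
$$D_L\le(L/s)^dD_s\qquad(L\ge s\ge1).\tag{2}$$

Let $E_L=\sum_{\ell\le L}Z_\ell$ be the reproducing kernel of $\Pi_L$. By rotation invariance,
$$\int E_L(x,y)^2\,d\sigma(y)=E_L(x,x)=D_L .$$
Cauchy–Schwarz gives $|E_L|\le D_L$, so the reproducing formula yields
$$\|p\|_\infty\le D_L\|p\|_1\qquad(p\in\Pi_L).\tag{3}$$

On a great circle, $p\in\Pi_L$ is a trigonometric polynomial $t$ of degree at most $L$. Bernstein's inequality $\|t'\|_\infty\le L\|t\|_\infty$ therefore gives
$$|p(z)-p(x)|\le L\operatorname{dist}(x,z)\,\|p\|_\infty.\tag{4}$$

We use three further standard facts:

- A cap of radius $\delta\le\pi$ has measure comparable to $\delta^d$, with constants depending on $d$.
- The Hahn–Banach theorem, with $(L^1)^*=L^\infty$.
- Chernoff's bound: a binomial variable of mean $\lambda$ is less than $2\lambda/3$ with probability at most $e^{-\lambda/18}$.

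### 3.2 The key inequality

Fix an integer $s\ge1$ and define
$$\varphi_x(y)=\bigl(E_s(x,y)/D_s\bigr)^2,\qquad p^*(x)=\|p\,\varphi_x\|_\infty .$$
Then $\varphi_x\in\Pi_{2s}$, and
$$\varphi_x(y)=\varphi_y(x),\qquad0\le\varphi_x\le1=\varphi_x(x),\qquad\int\varphi_x\,d\sigma=1/D_s.\tag{5}$$
In particular $|p|\le p^*$.

**Lemma 1.** *Let $\rho$ be a positive measure that gives the same integrals as $\sigma$ on $\Pi_{2s}$. Then for every $L$ and every $p\in\Pi_L$,*
$$\int p^*\,d\rho\le(2+L/s)^d\,\|p\|_1 .$$

*Proof.* Apply (3) to $p\varphi_x\in\Pi_{L+2s}$:
$$p^*(x)\le D_{L+2s}\int|p(y)|\,\varphi_y(x)\,d\sigma(y).$$
Integrate in $x$ against $\rho$. Since $\int\varphi_y\,d\rho=1/D_s$, the right side becomes $(D_{L+2s}/D_s)\|p\|_1$. Now use (2). ∎

We apply the lemma twice. Taking $\rho$ to be a quadrature rule bounds the bias. Taking $\rho=\sigma$ produces the rules.

### 3.3 The bias

**Lemma 2.** *For a positive rule of degree $3n-1$, let $Vg=\sum_iw_ig(x_i)K(x_i,\cdot)$. If $r>d/2$ and $f\in W^r$, then*
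$$\|Vf-f\|_2\le C_*\,n^{-r}\|f\|_{W^r},\qquad C_*=\frac{2\cdot8^dH}{1-2^{d/2-r}}.$$

*Proof.* Let $q\in\Pi_L$ with $L\ge n$. Since $3n-1\ge2n$, Lemma 1 applies with $s=n$, $\rho=\sum_iw_i\delta_{x_i}$ and $p=q^2$. It gives
$$\sum_iw_iq(x_i)^2\le(4L/n)^d\|q\|_2^2.\tag{6}$$

The operator $T=\sum_\ell\eta(\ell/n)P_\ell$ has kernel $K$ and maps $L^2$ into $\Pi_{2n}$ with norm at most $H$. For $u\in L^2$, use Cauchy–Schwarz and then apply (6) to both $q$ and $Tu$:
$$\langle Vq,u\rangle=\sum_iw_i\,q(x_i)\,(Tu)(x_i)\le(4L/n)^{d/2}\|q\|_2\cdot8^{d/2}H\|u\|_2 .$$
Thus $\|Vq\|_2\le H(32L/n)^{d/2}\|q\|_2$. As $H\ge1$, it follows that
$$\|Vq-q\|_2\le2H(32L/n)^{d/2}\|q\|_2.\tag{7}$$

Write $f=\sum_{k\ge0}f_k$, where $f_0$ collects the degrees $\ell\le n$ and, for $k\ge1$, $f_k$ collects the degrees $2^{k-1}n<\ell\le2^kn$. Then
$$\|f_k\|_2\le(2^{k-1}n)^{-r}\|f\|_{W^r}\qquad(k\ge1).$$
By (3), $\|f_k\|_\infty^2\le D_{2^{k+1}n}\|f_k\|_2^2$. Since $r>d/2$, the series converges uniformly, and $V$ may be applied term by term.

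For each $y$ the product $f_0K(\cdot,y)$ has degree at most $3n-1$, so $Vf_0=Tf_0=f_0$. Applying (7) to the other terms gives
$$\|Vf-f\|_2\le2H\sum_{k\ge1}(32\cdot2^k)^{d/2}(2^{k-1}n)^{-r}\|f\|_{W^r}=C_*\,n^{-r}\|f\|_{W^r}.\qquad∎$$

### 3.4 The weights

**Lemma 3.** *Let $s\ge1$ and $\delta=3^{-d-3}/s$. Let $A_1,\dots,A_k$ be a measurable partition of $\mathbb S^d$ such that every point of $A_i$ is within distance $\delta$ of $x_i$. Then the nodes $x_i$ carry a positive rule of degree $s$ with $w_i\le\frac43\sigma(A_i)$.*

*Proof.* For $p\in\Pi_s$, let $\bar p$ be the step function equal to $p(x_i)$ on $A_i$. Fix $x\in A_i$. Applying (4) to $\varphi_x$ and to $p\varphi_x$ gives
$$1-\varphi_x(x_i)\le2s\delta,\qquad|p(x_i)\varphi_x(x_i)-p(x)|\le3s\delta\,p^*(x).$$
Since $|p(x)|\le p^*(x)$, the triangle inequality yields
$$\varphi_x(x_i)\,|p(x_i)-p(x)|\le5s\delta\,p^*(x).$$
Also $\varphi_x(x_i)\ge1-2s\delta\ge5/6$. Hence $|\bar p-p|\le6s\delta\,p^*$ everywhere, and Lemma 1 with $\rho=\sigma$ gives
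$$\|p-\bar p\|_1\le6s\delta\,3^d\|p\|_1\le\tfrac14\|p\|_1 .$$
Because $\|p\|_1\le\|\bar p\|_1+\|p-\bar p\|_1$, we obtain $\|p-\bar p\|_1\le\frac13\|\bar p\|_1$.

Therefore $\bar p\mapsto\int(p-\bar p)\,d\sigma$ is a well-defined linear functional of norm at most $1/3$ on a subspace of $L^1(\sigma)$. By Hahn–Banach it is given by integration against a function $g$ with $|g|\le1/3$. That is,
$$\int p\,d\sigma=\int\bar p\,(1+g)\,d\sigma=\sum_ip(x_i)\int_{A_i}(1+g)\,d\sigma\qquad(p\in\Pi_s).$$
Take $w_i=\int_{A_i}(1+g)\,d\sigma$. ∎

**Corollary 4.**

(a) *There are $c_2,c_3>0$, depending only on $d$ and $\tau$, such that every $\tau$-quasi-uniform set of $k$ points carries a positive rule of degree $\lfloor c_3k^{1/d}\rfloor$ with $w_i\le c_2/k$.*

(b) *There is $\gamma=\gamma(d)>0$ with the following property. Let $s\ge1$, and draw $k$ i.i.d. points from a law $\mu$ with $\sigma\le\Lambda\mu$. Except with probability at most*
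$$\gamma^{-1}s^d\exp\Bigl(-\frac{\gamma k}{18\Lambda s^d}\Bigr),\tag{8}$$
*they carry a positive rule of degree $s$ with $w_i\le2\Lambda/k$, and hence with $\sum_iw_i^2\le2\Lambda/k$.*

*Proof.* (a) The open caps about the nodes whose radius is the separation radius are disjoint. Comparing volumes shows that the covering radius is at most $C_1k^{-1/d}$, with $C_1=C_1(d,\tau)$. So each Voronoi cell lies within this distance of its node and has measure $O(1/k)$. Apply Lemma 3 to these cells, with $c_3=3^{-d-3}/C_1$. If the required degree is $0$, use equal weights.

(b) Let $\delta=3^{-d-3}/s$, and partition the sphere into the Voronoi cells $R$ of a fixed maximal $\delta/2$-separated set. Each cell has diameter at most $\delta$ and contains an open cap of radius $\delta/4$. Hence $\sigma(R)\ge\gamma s^{-d}$ for some $\gamma(d)>0$, and there are at most $\gamma^{-1}s^d$ cells.

The number $k_R$ of nodes in $R$, counted with multiplicity, is binomial with mean at least $k\sigma(R)/\Lambda$. By Chernoff's bound and a union bound, except with probability at most (8),
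$$k_R\ge\frac{2k\,\sigma(R)}{3\Lambda}\quad\text{for every }R.$$
In that event, cut each $R$ into $k_R$ pieces of equal $\sigma$-measure and assign one piece to each node in $R$. Every piece has measure at most $3\Lambda/(2k)$. Lemma 3 gives $w_i\le2\Lambda/k$. ∎

### 3.5 Proof of the Theorem

The existence claim in (A) is Corollary 4(a). In case (A) put $B=c_2$. Then in both cases we always have $\sum_{i\in I_j}w_i^2\le B/N_j$.

Let $\theta$ be the maximum over $j$ of the probability that the weights of machine $j$ fail to form a positive rule of degree $3n-1$. Let $V_jf=\sum_{i\in I_j}w_if(x_i)K(x_i,\cdot)$. By orthogonality and (2),
$$\|K(x,\cdot)\|_2^2\le\kappa:=H^2D_{2n}=O(n^d).$$
Now decompose
$$\hat f-f=\sum_j\frac{N_j}{N}(V_jf-f)+\sum_j\frac{N_j}{N}\sum_{i\in I_j}w_i\epsilon_iK(x_i,\cdot).$$

Given the nodes, the first sum is fixed and the second has mean zero, so their mean squared norms add. Because the $\epsilon_i$ are uncorrelated, the second sum contributes at most
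$$M^2\kappa\sum_j\frac{N_j^2}{N^2}\cdot\frac B{N_j}=\frac{M^2\kappa B}{N}.$$

By convexity, the squared norm of the first sum is at most $\sum_j(N_j/N)\|V_jf-f\|_2^2$. If machine $j$ has a positive rule of degree $3n-1$, Lemma 2 bounds its term. Otherwise we use $\sum_{i\in I_j}|w_i|\le\sqrt B$, which gives $\|V_jf-f\|_2\le(1+\sqrt{\kappa B})\|f\|_\infty$. Altogether,
$$\mathbf E\|\hat f-f\|_2^2\le C_*^2\,n^{-2r}\|f\|_{W^r}^2+\frac{M^2\kappa B}{N}+\theta\,(1+\sqrt{\kappa B})^2\|f\|_\infty^2.\tag{9}$$

Put $t=N^{d/(2r+d)}\le N$. Then $n^d\asymp t$, and the desired rate is $t/N$. The first two terms of (9) are $O(t/N)$, and the third is $O(\theta t)$.

In case (A) we have $c_3N_j^{1/d}\ge3bN^{1/(2r+d)}\ge3n$, so $\theta=0$.

In case (B), Corollary 4(b) with $s=3n-1$ gives
$$\theta=O\bigl(t\,e^{-c\min_jN_j/t}\bigr),\qquad c=c(d,\Lambda,b)>0.$$
The exponential is $O(N^{-2})$ if $\min_jN_j/t\ge N^{\nu/(2r+d)}$, and also if $\min_jN_j/t\ge(2/c)\log N$. Either way, $\theta t=O(t^2/N^2)=O(t/N)$. This proves (1). ∎

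## 4. Remarks

**Remark 1 (the cutoff must depend on $\Lambda$).** Take $\mu=\Lambda^{-1}\sigma+(1-\Lambda^{-1})\delta_x$. By (5) with $s=n$, a positive rule of degree $2n$ gives total weight at most $1/D_n$ to the nodes at $x$. If $k'$ of the $k$ nodes lie elsewhere, Cauchy–Schwarz gives $\sum w_i^2\ge(1-1/D_n)^2/k'$. Since $k'/k\to1/\Lambda$, a cutoff with $B<\Lambda$ rejects every such rule with probability tending to one as $n,k\to\infty$.

**Remark 2 (other ways of choosing weights).** The proof of (9) does not require the weights of a failed machine to vanish. It needs only the cutoff $\sum w_i^2\le B/N_j$. So (B) holds for every selection procedure that respects the cutoff and fails with probability $O(n^de^{-cN_j/n^d})$. This covers the possibility, allowed in [LWZ], that weights pass the cutoff without being exact.

## Appendix. Rules that are exact for the sampling measure

The proof above does not use the auxiliary Theorem 2.2 of [LWZ], which concerns exactness against $\mu$. For completeness we prove it as printed, by a shortened form of their net argument.

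**Proposition.** *Let $\sigma\le\Lambda\mu$. There are $c,c'>0$, depending only on $d$ and $\Lambda$, such that the following holds for $k\ge c\,n^{2d}$. With probability at least $1-4e^{-c'k/n^d}$, i.i.d. points $x_1,\dots,x_k$ with law $\mu$ carry weights $0\le w_i\le2/k$ such that $\sum_iw_ip(x_i)=\int p\,d\mu$ for all $p\in\Pi_n$. In particular $\sum_iw_i^2\le2/k$.*

*Proof.* Give $\Pi_n$ the norm of $L^1(\mu)$, and write $Sg=k^{-1}\sum_ig(x_i)$. By (3), every $p$ of norm one satisfies $\|p\|_\infty\le\Gamma:=\Lambda D_n$, and hence $\int p^2\,d\mu\le\Gamma$.

By the usual volume bound, the unit sphere of $\Pi_n$ has a $\frac1{10}$-net with at most $21^{D_n}$ elements. Bernstein's tail inequality says that the mean of $k$ i.i.d. centered variables, bounded by $2\Gamma$ and of variance at most $\Gamma$, exceeds $\frac1{10}$ in absolute value with probability at most $2e^{-k/(250\Gamma)}$. So, except with probability at most $4\cdot21^{D_n}e^{-k/(250\Gamma)}$, every $p$ in the net satisfies
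$$\Bigl|Sp-\int p\,d\mu\Bigr|\le\tfrac1{10},\qquad\bigl|\,S|p|-1\bigr|\le\tfrac1{10}.$$
For $c$ large, the exceptional probability is at most $4e^{-c'k/n^d}$.

By successive approximation, every $p$ of norm one equals $p_0+\sum_{l\ge1}t_lp_l$ with all $p_l$ in the net and $0\le t_l\le10^{-l}$. Hence
$$\Bigl|\int p\,d\mu-Sp\Bigr|\le\tfrac19<\tfrac9{10}-\tfrac{11}{10}\cdot\tfrac19\le S|p|.$$
As in Lemma 3, Hahn–Banach gives numbers $|g_i|\le1$ with $\int p\,d\mu-Sp=k^{-1}\sum_ig_ip(x_i)$ for all $p\in\Pi_n$. Take $w_i=(1+g_i)/k$. ∎

## References

[BD] G. Brown and F. Dai, Approximation of smooth functions on compact two-point homogeneous spaces, *J. Funct. Anal.* 220 (2005), 401–423.

[D1] F. Dai, On generalized hyperinterpolation on the sphere, *Proc. Amer. Math. Soc.* 134 (2006), 2931–2941.

[D2] F. Dai, Multivariate polynomial inequalities with respect to doubling weights and $A_\infty$ weights, *J. Funct. Anal.* 235 (2006), 137–170.

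[FHJU] F. Filbir, R. Hielscher, T. Jahn and T. Ullrich, Marcinkiewicz–Zygmund inequalities for scattered and random data on the $q$-sphere, *Appl. Comput. Harmon. Anal.* 71 (2024), 101651.

[FT] F. Filbir and W. Themistoclakis, Polynomial approximation on the sphere using scattered data, *Math. Nachr.* 281 (2008), 650–668.

[HS] K. Hesse and I. H. Sloan, Hyperinterpolation on the sphere, in *Frontiers in Interpolation and Approximation*, Chapman & Hall/CRC, 2006.

[LM] Q. T. Le Gia and H. N. Mhaskar, Localized linear polynomial operators and quadrature formulas on the sphere, *SIAM J. Numer. Anal.* 47 (2008), 440–466.

[LMN] D. S. Lubinsky, A. Máté and P. Nevai, Quadrature sums involving $p$th powers of polynomials, *SIAM J. Math. Anal.* 18 (1987), 531–544.

[LW] W. Lu and H. Wang, Approximation and quadrature by weighted least squares polynomials on the sphere, arXiv:2101.03658.

[LWZ] S.-B. Lin, Y. G. Wang and D.-X. Zhou, Distributed filtered hyperinterpolation for noisy data on the sphere, arXiv:1910.02434; *SIAM J. Numer. Anal.* 59 (2021), 634–659.

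[MNW] H. N. Mhaskar, F. J. Narcowich and J. D. Ward, Spherical Marcinkiewicz–Zygmund inequalities and positive quadrature, *Math. Comp.* 70 (2001), 1113–1130.

[MW] G. Montúfar and Y. G. Wang, Distributed learning via filtered hyperinterpolation on manifolds, *Found. Comput. Math.* 22 (2022); arXiv:2007.09392.

[NSU] S. Neumayer, M. Schäfer and T. Ullrich, Random nodes with positive weights: Richter–Tchakaloff rules and optimal positive quadrature, arXiv:2610.32699.

[WS] H. Wang and I. H. Sloan, On filtered polynomial approximation on the sphere, *J. Fourier Anal. Appl.* 23 (2017); arXiv:1509.03792.
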